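\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,within=section]{theorem}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcH}{\mathcal{H}}

\begin{document}
\title[Generic ergodicity without Scott analysis]{Generic ergodicity and non-Archimedean TSI Polish groups, without Scott analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison proved that a generically $E_\infty$-ergodic equivalence relation is generically ergodic with respect to every continuous action of a non-Archimedean TSI Polish group. We give a short proof from elementary facts about Baire category. It uses no Scott analysis, transfinite induction, bound on the complexity of orbits, or change of topology. A separate argument shows that generic $E_0$-ergodicity already suffices. This gives Allison's companion theorem for abelian groups without the Gao--Jackson theorem.
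\end{abstract}

\maketitle

\section{Introduction}

A common way to prove that two points lie in the same orbit of a Polish group is to approximate the orbit equivalence relation by a transfinite sequence of back-and-forth relations. Allison \cite{Allison} developed such an analysis for the non-Archimedean TSI Polish groups, and derived from it an obstruction to classification by their actions. In this paper we obtain that obstruction directly.

We call a Polish group {\bf non-Archimedean} when its open subgroups form a basis at the identity, and {\bf TSI} when some compatible metric is invariant under both left and right translation. Up to isomorphism, the groups with both properties are the closed subgroups of countable products of countable discrete groups (see \cite{GaoXuan}), and we always present them in this form. A {\bf Polish $G$-space} is a Polish space $X$ with a continuous action of $G$. We write $E^G_X$ for its orbit equivalence relation.

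\subsection{The obstruction to classification}

Let $E$ and $R$ be equivalence relations on Polish spaces $Y$ and $X$. A {\bf homomorphism} from $E$ to $R$ is a map $f:Y\to X$ sending $E$-equivalent points to $R$-equivalent points. If every Baire-measurable homomorphism sends some comeager set into one $R$-class, then $E$ is {\bf generically $R$-ergodic}. In that case $E$ is also generically $R'$-ergodic for each $R'$ Borel reducible to $R$, as one sees by composing with the reduction.

Write $E_\infty$ for the orbit equivalence relation of the shift of the free group $F_2$ on $2^{F_2}$. Every countable Borel equivalence relation is Borel reducible to $E_\infty$ \cite{DJK}. Our goal is the following result, the leading theorem of \cite{Allison}. No definability assumption is made on $E$.

\begin{restatable}[Allison]{theorem}{mainthm}\label{th:main}
For an equivalence relation $E$ on a Polish space, the following are equivalent:
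\begin{enumerate}
\item $E$ is generically $E_\infty$-ergodic;
\item $E$ is generically $E^G_X$-ergodic for every non-Archimedean TSI Polish group $G$ and every Polish $G$-space $X$.
\end{enumerate}
\end{restatable}

Allison used this to show that the jump $E_0^{[\mathbb Z]}$ of Clemens and Coskey \cite{CC} cannot be classified by actions of such groups. Here $E_0$ is eventual equality on $2^\omega$. He also proved a version with $E_0$ in place of $E_\infty$ and abelian in place of TSI, using the theorem of Gao and Jackson \cite{GaoJackson} that Borel actions of countable abelian groups are hyperfinite. The lemma on which our proof rests allows us to use the much easier generic hyperfiniteness theorem instead, and shows that the two versions describe the same relations.

\begin{restatable}{corollary}{maincor}\label{cor:main}
The conditions of Theorem \ref{th:main} are also equivalent to each of the following:
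\begin{enumerate}
\item[(3)] $E$ is generically $E_0$-ergodic;
\item[(4)] $E$ is generically $E^G_X$-ergodic for every non-Archimedean abelian Polish group $G$ and every Polish $G$-space $X$.
\end{enumerate}
\end{restatable}

We do not treat the results of \cite{Allison} on universal actions and potential complexity spectra.

\subsection{Earlier work}

The proof of Theorem \ref{th:main} in \cite{Allison} has three parts. Hjorth's version of the Scott analysis, together with a change of topology, shows that orbits of bounded Borel complexity are distinguished by a back-and-forth relation $\sim_\alpha$ with $\alpha<\omega_1$. A boundedness argument from \cite{AP1} shows that a homomorphism sends a comeager set into orbits of bounded complexity. Finally, generic $\sim_\alpha$-ergodicity is proved by induction on $\alpha$. Allison and Panagiotopoulos later gave a related criterion for arbitrary Polish groups \cite[Theorem 10.1]{AP2}. Its proof also reduces to countable $\alpha$ and proceeds by induction, changing the topology along the way.

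We need none of these three parts. Given a homomorphism and a basis $(V_n)$ of open normal subgroups, we choose at the outset a countable family of $V_n$-invariant Borel sets for each $n$. The families are adapted to the homomorphism, so that adding further $V_n$-invariant sets could not split any cell into two non-negligible parts. We then apply the hypothesis once for each $n$, and build the required group element one coordinate at a time.

Several of the ideas have precedents. Applying the hypothesis to an action of $G/V_n$ on a space of types comes from \cite[Section 5.1]{Allison}. Lemma \ref{lm:dense} is a form of the familiar fact that a complete subalgebra of the Cohen algebra has a countable dense subset. Proposition \ref{pr:orbit} is modeled on Vaught's proof of the uniqueness of countable atomic models \cite{Vaught}. The link between non-negligible types and concentration on one orbit appears, for invariant measures, in the work of Ackerman, Freer, Kruckman and Patel \cite[Section 4]{AFKP}, who reach a suitable family of formulas by a transfinite Morley--Scott analysis; see also \cite{JJ}.

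\subsection{Structure of the paper}

Section 2 contains the lemma on Baire category. Section 3 turns it into a criterion for two points to share an orbit. The theorem and the corollary are deduced in Section 4.

\section{Images of the meager ideal}

Let $F:Z\to X$ be a Baire-measurable map between Polish spaces. Call a Borel set $A\subseteq X$ {\bf small} if $F^{-1}[A]$ is meager, and {\bf large} otherwise. Countable unions of small sets are small. By the Baire property, $A$ is large exactly when $F^{-1}[A]$ is comeager in some nonempty open set.

\begin{lemma}\label{lm:dense}
Let $\mcB$ be any $\sigma$-algebra of Borel subsets of $X$. There is a countable family $\mcH\subseteq\mcB$ of large sets such that for every large $B\in\mcB$ there is $H\in\mcH$ with $H\setminus B$ small.
\end{lemma}

\begin{proof}
Let $O$ and $O'$ range over a countable basis of nonempty open subsets of $Z$. Say that $A$ \emph{separates} $O$ from $O'$ if $F^{-1}[A]$ is comeager in $O$ and meager in $O'$. Choose $A_{O,O'}\in\mcB$ separating $O$ from $O'$ if there is such a set, and put $A_{O,O'}=X$ otherwise. Let $\mcH$ consist of the sets
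\[H_O:=\bigcap_{O'}A_{O,O'}.\]
Each $H_O$ is in $\mcB$, and is large because its preimage is comeager in $O$.

Given a large $B\in\mcB$, choose $O$ in which $F^{-1}[B]$ is comeager. If $H_O\setminus B$ were large, its preimage would be comeager in some $O'$. Then $B$ would separate $O$ from $O'$, and hence so would $A_{O,O'}$. This would make $F^{-1}[H_O]$ both meager and comeager in $O'$, which is impossible.
\end{proof}

\section{Orbits of non-Archimedean TSI Polish groups}\label{sec:orbits}

Fix a closed subgroup $G$ of a product $\prod_{i\in\omega}\Delta_i$ of countable discrete groups, a Polish $G$-space $X$, and a Baire-measurable map $f$ from a nonempty Polish space $Y$ to $X$. Let $V_n$ be the set of elements of $G$ whose first $n$ coordinates are trivial. Then $G=V_0\supseteq V_1\supseteq\cdots$ are open normal subgroups of countable index, and they form a basis at the identity.

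In this section, small and large refer to the map
\[F:G\times Y\to X,\qquad F(g,y)=g\cdot f(y).\]
This map is Baire measurable, since $f$ is continuous on a comeager set $D$ and then $F$ is continuous on $G\times D$. \emph{Translates of small sets are small}, because the homeomorphism $(g,y)\mapsto(hg,y)$ carries $F^{-1}[A]$ onto $F^{-1}[hA]$.

\subsection{Cells}

Let $\mcB_n$ be the $\sigma$-algebra of $V_n$-invariant Borel subsets of $X$. If $A\in\mcB_n$, then $gA\in\mcB_n$ by normality, and $gA$ depends only on $gV_n$. In particular, $A$ has only countably many translates.

Let $\mcH_n\subseteq\mcB_n$ be given by Lemma \ref{lm:dense}, and fix a countable basis $\mathcal U$ for $X$. Define
\[\mcA_n:=\bigcup_{m\le n}\big(\{gH \mid g\in G,\ H\in\mcH_m\}\cup\{gV_mU\mid g\in G,\ U\in\mathcal U\}\big).\]
This is a countable subfamily of $\mcB_n$, closed under translation. The {\bf $n$-type} and the {\bf $n$-cell} of $x\in X$ are
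\[t_n(x):=\{A\in\mcA_n\mid x\in A\}\quad\text{and}\quad P_n(x):=\{x'\in X\mid t_n(x')=t_n(x)\}.\]
The $n$-cells belong to $\mcB_n$ and partition $X$. They satisfy $P_{n+1}(x)\subseteq P_n(x)$ and $gP_n(x)=P_n(gx)$.

\begin{lemma}\label{lm:cells}
For every $x\in X$:
\begin{enumerate}
\item $\bigcap_nP_n(x)=\{x\}$;
\item for each $n$, any two large sets in $\mcB_n$ that are contained in $P_n(x)$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x'\ne x$. By continuity of the action there are $n$ and $U\in\mathcal U$ with $x\in U$ and $x'\notin V_nU$. Since $V_nU\in\mcA_n$, we have $x'\notin P_n(x)$.

(2) Let $B,B'$ be two such sets, and take $H\in\mcH_n$ with $H\setminus B$ small. Since $H$ is large, it meets $B$, and so it meets $P_n(x)$. Since $H\in\mcA_n$, it therefore contains $P_n(x)$. Thus $B'\setminus B\subseteq H\setminus B$ is small, and $B'$ must meet $B$.
\end{proof}

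\subsection{Points with large cells}

\begin{proposition}\label{pr:orbit}
Suppose that $P_0(x)=P_0(x')$, and that $P_n(x)$ and $P_n(x')$ are large for every $n$. Then $x'\in G\cdot x$.
\end{proposition}

\begin{proof}
We construct $g_n\in G$ such that
\[P_n(g_nx)=P_n(x')\quad\text{and}\quad g_{n+1}\in V_ng_n,\]
starting from $g_0=1$. Given $g_n$, consider the sets
\[V_nP_{n+1}(g_nx)\quad\text{and}\quad V_nP_{n+1}(x').\]
Each is $V_n$-invariant and is a countable union of translates of a large cell, so each is a large member of $\mcB_n$. Both lie in the $V_n$-invariant set $P_n(g_nx)=P_n(x')$. By Lemma \ref{lm:cells}(2) they intersect. Hence for some $v\in V_n$ the cells $P_{n+1}(vg_nx)$ and $P_{n+1}(x')$ intersect, and so are equal. Put $g_{n+1}=vg_n$.

For $m\ge n$, the elements $g_m$ and $g_n$ agree in their first $n$ coordinates. As $G$ is closed, the sequence converges to some $g\in G$, and $g\in V_ng_n$ for every $n$. Thus $gx\in P_n(g_nx)=P_n(x')$ for every $n$, and $gx=x'$ by Lemma \ref{lm:cells}(1).
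\end{proof}

\section{Applications}

\subsection{Generic $E_\infty$-ergodicity}

We can now prove the theorem.

\mainthm*

\begin{proof}
The discrete group $F_2$ is non-Archimedean and TSI, so (2) implies (1).

Assume (1), and let $f:Y\to X$ be a Baire-measurable homomorphism from $E$ to $E^G_X$. We may assume $Y\neq\emptyset$, and we use the notation of Section \ref{sec:orbits}. The countable group $G/V_n$ permutes $\mcA_n$, so it acts continuously on the Polish space $2^{\mcA_n}$ of subsets of $\mcA_n$. We have $t_n(gx)=g\cdot t_n(x)$, and $t_n$ is Borel. Hence $t_n\circ f$ is a Baire-measurable homomorphism from $E$ to a countable Borel equivalence relation. By (1) and the universality of $E_\infty$, it sends a comeager set $C_n$ into one $G/V_n$-orbit. Let $C=\bigcap_nC_n$.

Fix $y\in C$ and $n\in\omega$. By the choice of $C_n$, the set $G\cdot P_n(f(y))$ contains $f[C]$. Its $F$-preimage therefore contains the comeager set $G\times C$, so it is large. It is a countable union of translates of $P_n(f(y))$, so $P_n(f(y))$ is large as well.

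Finally, $G/V_0$ is trivial, so $P_0(f(y))$ is the same for all $y\in C$. By Proposition \ref{pr:orbit}, any two points of $f[C]$ lie in the same orbit.
\end{proof}

\subsection{Generic $E_0$-ergodicity}

For the corollary we use three standard results, none of which was needed above.
\begin{enumerate}
\item[(a)] Countably many Borel subsets of a Polish space can be made open in a finer Polish topology with the same Borel sets \cite[Section 13.A]{Kechris}.
\item[(b)] Every countable Borel equivalence relation on a Polish space is hyperfinite on some invariant comeager Borel set. This is due to Hjorth and Kechris, extending work of Sullivan, Weiss and Wright and of Woodin; see \cite[Theorem 12.1]{KM}.
\item[(c)] Every hyperfinite Borel equivalence relation is Borel reducible to $E_0$ \cite{DJK}.
\end{enumerate}

\maincor*

\begin{proof}
Abelian Polish groups are TSI, so (2) implies (4). The relation $E_0$ is induced by a continuous action of the discrete group $\bigoplus_\omega\mathbb Z/2\mathbb Z$, so (4) implies (3). It remains to show that (3) implies (1).

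Assume (3). Let $X=2^{F_2}$, and let $f:Y\to X$ be a Baire-measurable homomorphism from $E$ to $E_\infty$. Small and large now refer to $f$ itself. Let $\mcH$ be given by Lemma \ref{lm:dense} for the $\sigma$-algebra of all Borel sets, and let $\tau$ be a topology as in (a) in which the members of $\mcH$ are open. The union $N$ of all small $\tau$-open sets is small, by second countability. Let $\sigma$ be the topology on $X$ that makes it the topological sum of its $\tau$-subspaces $N$ and $X\setminus N$. It is Polish and has the same Borel sets.

We claim that every large $\sigma$-closed set $K$ has nonempty $\sigma$-interior. Take $H\in\mcH$ with $H\setminus K$ small. Since $K\setminus N$ is $\tau$-closed, the set $H\setminus(K\setminus N)$ is $\tau$-open. It is also small, so it is contained in $N$. Hence $H\setminus N\subseteq K$. The set $H\setminus N$ is $\sigma$-open, and it is nonempty because $H$ is large. This proves the claim, and it follows that every $\sigma$-meager Borel set is small.

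Applying (b) and (c) to $(X,\sigma)$, we get an $E_\infty$-invariant Borel set $D$ with $f^{-1}[D]$ comeager, and a Borel reduction $r$ of $E_\infty\upharpoonright D$ to $E_0$. Extend $r$ by a constant value off $D$. Since $D$ is invariant, $r\circ f$ is a Baire-measurable homomorphism from $E$ to $E_0$. By (3), it sends a comeager set $C$ into one $E_0$-class. Then $f$ sends the comeager set $C\cap f^{-1}[D]$ into one $E_\infty$-class.
\end{proof}

\end{document}
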